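\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\ad{\operatorname{ad}}
\def\tr{\operatorname{tr}}
\def\Ker{\operatorname{Ker}}
\def\im{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Dirac cohomology of nilpotent quadratic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

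\begin{abstract}
For a nilpotent Lie algebra with an invariant scalar product, the cubic term of Kostant's Dirac operator is a differential on the spin module. Its cohomology includes the ordinary and the twisted cohomology of all nilpotent Lie algebras. We prove that it never vanishes, and we compute it for the nilpotent algebras attached to periodic gradings of semisimple Lie algebras. It turns out that the whole center can act by zero. This disproves a natural strengthening of a conjecture of Cairns and Jessup. Their conjecture itself is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems underlie the cohomology theory of nilpotent Lie algebras. Dixmier \cite{D} showed in 1955 that $H^\cdot(\frn,M)$ is nonzero exactly when the finite-dimensional module $M$ has a nonzero invariant vector. Kostant \cite{K1} computed the cohomology in 1961 for the nilradicals of parabolic subalgebras. A third basic matter is still not understood. The center of $\frn$ acts on $H^\cdot(\frn)$ by contraction, and Cairns and Jessup \cite{CJ} conjectured that this action is never zero. Cairns, Jessup and Nikolayevsky \cite{CJN} proved this for one-dimensional central extensions of nilpotent algebras with an abelian ideal of codimension one.

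There is a wider setting for all three topics. A Lie algebra $\frd$ is \emph{quadratic} if it carries a nondegenerate invariant symmetric bilinear form. Kostant \cite{K2} attached to it a Dirac operator with a cubic term $v$. If $\frd$ is nilpotent, then $v^2=0$. The cohomology $H_D(\frd)$ of $v$ on the spin module is the Dirac cohomology of the trivial module. For $\frd=\frn\ltimes\frn^*$ it is $H^\cdot(\frn)$. In general $v$ has the form $d+\eta$, with $\eta$ a closed $3$-form on a nilpotent Lie algebra. This is the twisted de Rham differential which computes twisted K-theory over $\C$ \cite{AS}. The twisted complex has only a $\Z_2$-grading, and the constant $1$ is no longer a cocycle, so even its non-vanishing requires proof.

The purpose of this paper is to determine what becomes of the three statements above in this setting.

First, Dixmier's criterion survives twisting by any closed odd form (Theorem \ref{nonvanishing}). In particular $H_D(\frd)\neq0$ for every nilpotent quadratic $\frd$. Consequently the twisted K-theory of a compact nilmanifold always has positive rank, and the quotient of $U(\frd)$ by the Casimir element has infinite global dimension. For trivial coefficients and a homogeneous twist, the non-vanishing can also be deduced from the mapping theorem of F\'elix and Halperin \cite{FH}. Our proof is direct and needs neither restriction.

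Second, Kostant's theorem for trivial coefficients has a twisted version (Theorem \ref{kostant}). Any automorphism of finite order of a semisimple Lie algebra $\frg$, with fixed subalgebra $\frg_0$, defines a nilpotent quadratic Lie algebra $\frd$. We show that $H_D(\frd)$ is the kernel of the cubic Dirac operator of the pair $(\frg,\frg_0)$. That kernel is known from \cite{GKRS}, \cite{K2} and \cite{MZ}. What we add is that one half of this operator is the cubic term of $\frd$. For a Levi subalgebra $\frg_0$, such a splitting and the resulting Hodge decomposition are treated by Huang, Pand\v zi\'c and Renard \cite{HPR}, following Kostant, and we use their method.

Third, one may ask whether every nonzero central element of $\frd$ acts nontrivially on $H_D(\frd)$. A positive answer would imply the Cairns--Jessup conjecture. The answer is positive for the algebras which come from inner automorphisms, but negative in general (Theorem \ref{trivial}). There are examples in which the entire center acts by zero, and in which an arbitrarily long initial string of the higher operations attached to a central element vanishes too. These examples are not of the form $\frn\ltimes\frn^*$. We therefore fall short of deciding the conjecture of \cite{CJ}; we only show that nilpotence and the invariant form do not suffice to prove it.

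Section 2 identifies the cubic term with a twisted differential. Section 3 contains the non-vanishing theorem and its corollaries. Periodic gradings are treated in Section 4, and the action of the center in Section 5. Unless stated otherwise, Lie algebras are complex, nonzero and finite-dimensional.

\section{The cubic term as a twisted differential}

Let $(\frd,B)$ be quadratic, and let $C(\frd)$ be the Clifford algebra with relations $xy+yx=2B(x,y)$. We identify $\ext\frd$ with $C(\frd)$ by skew-symmetrization. For dual bases $(e_i)$ and $(e^i)$ of $\frd$, put
\begin{equation}\label{cubic}
v=-\frac1{12}\sum_{i,j,k}B([e^i,e^j],e^k)\,e_i\wedge e_j\wedge e_k .
\end{equation}
Anticommuting an odd element with $x\in\frd$ is twice the contraction by $x$. Hence
\begin{equation}\label{anti}
vx+xv=2\alpha(x),\qquad \alpha(x)=-\frac14\sum_{j,k}B(x,[e^j,e^k])\,e_j\wedge e_k .
\end{equation}
Here $\alpha(x)$ is the image of $\ad x$ under the usual embedding $\mathfrak{so}(\frd)\subset C(\frd)$.

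By the spin module $S$ we mean an irreducible $\Z_2$-graded $C(\frd)$-module. Its dimension is $2^{\lceil\dim\frd/2\rceil}$. If $\dim\frd$ is odd, then $S$ is also the spin module of the orthogonal sum $\frd\oplus\C$, which has the same element $v$. So we may assume that $\dim\frd$ is even when studying the pair $(S,v)$.

The next lemma is known; see \cite{B}.

\begin{lemma}\label{lagr}
If $\frd$ is nilpotent of even dimension, then it has an ideal $I$ with $I=I^\perp$. Such an ideal is abelian.
\end{lemma}

\begin{proof}
Let $I$ be a maximal isotropic ideal, and suppose that $E=I^\perp/I$ is nonzero. Then $\dim E\geq2$, and $\frd$ acts on $E$ by nilpotent skew operators. If $\frd E=0$, take any isotropic line in $E$. Otherwise Engel's theorem gives a nonzero invariant vector in $\frd E$. It is isotropic, since invariant vectors are orthogonal to $\frd E$. In both cases $I$ can be enlarged, which is a contradiction. Finally, $B([I,I],\frd)=B(I,[I,\frd])=0$.
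\end{proof}

\begin{prop}\label{twisted}
Let $I$ be as in Lemma \ref{lagr} and let $\frn=\frd/I$. Then $S$ can be identified with $\ext\frn^*$ so that $v$ acts as $d+\eta$. Here $d$ is the Chevalley--Eilenberg differential, and $\eta$ is exterior multiplication by a closed $3$-form. In particular $v^2=0$.
\end{prop}

\begin{proof}
Choose an isotropic complement to $I$ and identify it with $\frn$ as a vector space. Then $B$ identifies $I$ with $\frn^*$. Let $(u_i)$ and $(u^i)$ be dual bases of $\frn$ and $I$. On $S=\ext I$, the vector $u^i$ acts by exterior multiplication $\epsilon^i$, and $u_i$ acts by twice the contraction $\iota_i$.

For $x,y,w\in\frn$ put $\theta(x,y,w)=B([x,y],w)$, so that $[x,y]=[x,y]_\frn+\theta(x,y,\cdot)$. Pairing the Jacobi identity for $x,y,w$ with $u\in\frn$ gives
\[
\sum_{\text{cyclic in }x,y,w}\Bigl(\theta([x,y]_\frn,w,u)+\theta([w,u]_\frn,x,y)\Bigr)=0 .
\]
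This says that $d\theta=0$.

Let $c_{ij}^k$ be the structure constants of $\frn$. Since $[I,I]=0$, formula \eqref{cubic} becomes
\[
v=-\frac14\sum c_{ij}^k\,u^i\wedge u^j\wedge u_k-\frac1{12}\sum\theta(u_i,u_j,u_k)\,u^iu^ju^k .
\]
We have $u^i\wedge u^j\wedge u_k=u^iu^ju_k-\delta^j_ku^i+\delta^i_ku^j$. The last two terms contribute a multiple of $\sum_i\tr(\ad_\frn u_i)u^i$, which is zero. Thus $v$ acts as
\[
-\frac12\sum c_{ij}^k\,\epsilon^i\epsilon^j\iota_k-\frac12\theta=d-\frac12\theta .\qedhere
\]
\end{proof}

Every pair $(\frn,\eta)$, with $\frn$ nilpotent and $\eta$ a closed $3$-form, arises in this way, from a $T^*$-extension in the sense of \cite{B}. For any nilpotent quadratic $\frd$ we now set
\[
H_D(\frd)=\Ker v/\im v,
\]
with $v$ acting on $S$. By \eqref{anti}, central elements of $\frd$ anticommute with $v$, so they act on $H_D(\frd)$.

\section{The non-vanishing theorem}

Let $\frn$ be nilpotent and let $M$ be an $\frn$-module. For a closed odd form $\eta=\eta_1+\eta_3+\cdots$ in $\ext\frn^*$, the operator $d+\eta$ on $\ext\frn^*\otimes M$ has square zero. Denote its cohomology by $H(\frn,M;\eta)$.

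\begin{lemma}\label{lowest}
Let $(C,d)$ be a complex in degrees $0,\dots,n$. Let $\delta=d+d'$ have square zero, where $d'$ is a sum of operators of degrees at least two.

(a) If $d$ is acyclic, then so is $\delta$.

(b) If $H^0(C,d)\neq0$ and $H^j(C,d)=0$ for $j>0$, then $\delta$ is not acyclic.
\end{lemma}

\begin{proof}
The component of lowest degree of a $\delta$-cocycle is a $d$-cocycle. If this component is $db$, then subtracting $\delta b$ raises the lowest degree. Repeating this proves (a).

For (b), take $0\neq a\in C^0$ with $da=0$. The $\delta$-cocycle $\delta a$ lies in degrees at least two. By the same procedure, $\delta a=\delta b$ with $b$ in positive degrees. Then $a-b$ is a $\delta$-cocycle with a nonzero component of degree zero. No $\delta$-coboundary has such a component.
\end{proof}

Let $N$ be the unipotent algebraic group with Lie algebra $\frn$, and let $P$ be the algebra of polynomial functions on $N$. We let $N$ act on $P$ by right translations. Then $P$ is a union of finite-dimensional submodules, all of whose composition factors are trivial.

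\begin{lemma}\label{poincare}
Suppose that $\frn$ acts on the finite-dimensional module $M$ by nilpotent operators. Then $H^0(\frn,M\otimes P)\cong M$ as vector spaces, and $H^j(\frn,M\otimes P)=0$ for $j>0$.
\end{lemma}

\begin{proof}
The action on $M$ integrates to a polynomial representation $\pi$ of $N$. View $M\otimes P$ as the space of polynomial maps $\varphi:N\to M$. The substitution $\psi(g)=\pi(g)\varphi(g)$ turns the tensor product action into right translation. So $M\otimes P$ is a sum of $\dim M$ copies of $P$. Now $\ext\frn^*\otimes P$ is the algebraic de Rham complex of the affine space $N$, and the Poincar\'e lemma applies.
\end{proof}

\begin{thm}\label{nonvanishing}
Let $\frn$ be nilpotent, let $M$ be a finite-dimensional $\frn$-module, and let $\eta$ be a closed odd form. Then $H(\frn,M;\eta)\neq0$ if and only if there is a nonzero $m\in M$ with
\[
x\cdot m=-\eta_1(x)\,m,\qquad x\in\frn .
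\]
In particular, $H_D(\frd)\neq0$ for every nilpotent quadratic Lie algebra $\frd$.
\end{thm}

\begin{proof}
The form $\eta_1$ is a character of $\frn$. Tensoring $M$ with it, we may assume that $\eta_1=0$. The module $M$ is the direct sum of its generalized weight spaces, so we may also assume that it has a single generalized weight $\lambda$. We must show that the cohomology is nonzero exactly when $\lambda=0$.

Suppose that $\lambda(x)\neq0$. Then $x$ acts invertibly on $\ext\frn^*\otimes M$, and this action equals $d\iota_x+\iota_xd$. So $d$ is acyclic, and by Lemma \ref{lowest}(a) so is $d+\eta$.

Suppose that $\lambda=0$, and assume that $H(\frn,M;\eta)=0$. A short exact sequence of coefficient modules gives a six-term exact sequence in twisted cohomology. By induction on dimension, $H(\frn,M\otimes F;\eta)=0$ for every finite-dimensional module $F$ with trivial composition factors. Cohomology commutes with increasing unions, so $H(\frn,M\otimes P;\eta)=0$. This contradicts Lemmas \ref{poincare} and \ref{lowest}(b).

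The last assertion follows from Proposition \ref{twisted}.
\end{proof}

\begin{cor}
Let $X$ be a compact nilmanifold, and let $\eta$ be a closed odd differential form on $X$ without component of degree one. Then $d+\eta$ has nonzero cohomology on $\Omega^\cdot(X)$. In particular, the K-theory of $X$ twisted by any class in $H^3(X,\Z)$ has positive rank.
\end{cor}

\begin{proof}
By Nomizu's theorem \cite{N}, the inclusion of the invariant forms into $\Omega^\cdot(X)$ is a quasi-isomorphism for $d$. Write $\eta=\eta'+d\beta$, with $\eta'$ invariant and $\beta$ even, both without components of degree less than two. Multiplication by $e^\beta$ intertwines $d+\eta$ with $d+\eta'$. By Lemma \ref{lowest}(a), the quotient of $\Omega^\cdot(X)$ by the invariant forms is acyclic for $d+\eta'$. So Theorem \ref{nonvanishing} applies. The twisted Chern character identifies complexified twisted K-theory with twisted cohomology \cite{AS}, and this gives the second statement.
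\end{proof}

\begin{cor}
Let $\frd$ be nilpotent and quadratic, with Casimir element $\Omega$. Then $U(\frd)/(\Omega)$ has infinite global dimension.
\end{cor}

\begin{proof}
Let $D=\sum e_i\otimes e^i+1\otimes v\in U(\frd)\otimes C(\frd)$. By \cite{K2}, $D^2$ is the sum of $\Omega\otimes1$ and a constant. Applying the augmentation shows that the constant is $v^2=0$. Since $\Omega$ is not a zero divisor, $D$ defines an exact $2$-periodic complex of free right modules over $U(\frd)/(\Omega)$. If the global dimension were finite, this complex would be contractible. Its tensor product with the trivial module would then be exact. But that tensor product is $(S,v)$.
\end{proof}

It is not enough here that $\Omega$ lies in the square of the augmentation ideal. The central element $z$ of a Heisenberg algebra $\frn$ has the same property, and $U(\frn)/(z)$ is a polynomial ring.

\begin{rmk}
Theorem \ref{nonvanishing} fails for unimodular solvable algebras. Let $\fra$ be the algebra of traceless diagonal $3\times3$ matrices, and let $\eta$ be the volume form of $\C^3$. The cohomology of $\fra\ltimes\C^3$ is $\ext\fra^*\otimes(\C\oplus\C\eta)$. Multiplication by $\eta$ is exact on it, so the twisted cohomology is zero.
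\end{rmk}

\section{Hodge decomposition for periodic gradings}

Let $\frg$ be semisimple with Killing form $B$, and let $\sigma\neq1$ be an automorphism with $\sigma^m=1$. Let $\frg_j$ be its eigenspace for $e^{2\pi ij/m}$. Consider the nilpotent Lie algebra
\[
\frd=\bigoplus_{j\geq1}\frg_jt^j\Big/\bigoplus_{j\geq m}\frg_jt^j .
\]
As a vector space, we identify $\frd$ with $\frg_0^\perp=\frg_1\oplus\dots\oplus\frg_{m-1}$, and we give it the form $B$. Let $x,y,w$ have degrees $i,j,k\in\{1,\dots,m-1\}$. Then
\begin{equation}\label{triple}
B([x,y]_\frd,w)=
\begin{cases}B([x,y]_\frg,w)&\text{if }i+j+k=m,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This is alternating in $x,y,w$, so $\frd$ is quadratic. The algebra $\frg_0$ acts on $\frd$ by skew derivations. It therefore acts on $S$, commuting with $v$.

Let $\tilde v\in C(\frd)$ be given by \eqref{cubic} with the bracket of $\frg$ in place of that of $\frd$. This is Kostant's Dirac operator for the pair $(\frg,\frg_0)$ and the trivial module.

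\begin{prop}\label{hodge}
There is a positive definite Hermitian form on $S$ for which $\tilde v=v+v^*$. We have
\[
S=\Ker\tilde v\oplus\im v\oplus\im v^*,\qquad \Ker v=\Ker\tilde v\oplus\im v .
\]
Thus $H_D(\frd)\cong\Ker\tilde v=\Ker\tilde v^2$ as $\frg_0$-modules.
\end{prop}

\begin{proof}
Use homogeneous dual bases in the formula for $\tilde v$. A coefficient $B([e^i,e^j]_\frg,e^k)$ vanishes unless the three degrees add up to $m$ or $2m$. By \eqref{triple}, the terms of the first kind add up to $v$. Let $v^-$ be the sum of the others.

Choose a compact real form of $\frg$ stable under $\sigma$, and let $\tau$ be the corresponding conjugation. Then $\tau\frg_j=\frg_{m-j}$. Since $-B(x,\tau x)$ is positive definite, $S$ has a positive definite Hermitian form for which $x^*=-\tau x$ for $x\in\frd$. It follows that
\[
(x\wedge y\wedge w)^*=\tau x\wedge\tau y\wedge\tau w,\qquad
\overline{B([x,y]_\frg,w)}=B([\tau x,\tau y]_\frg,\tau w).
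\]
As $\tau$ exchanges the degree sums $m$ and $2m$, we get $v^*=v^-$. The remaining statements are the usual Hodge decomposition for an operator of square zero on a finite-dimensional Hilbert space.
\end{proof}

Let $\frt_0$ be a Cartan subalgebra of the reductive algebra $\frg_0$. Its centralizer $\frt$ is a $\sigma$-stable Cartan subalgebra of $\frg$ \cite[Lemma 8.1]{Kac}. Write $\frt=\frt_0\oplus\fra$ with $\fra=\frt\cap\frd$, and identify $\frt_0^*$ with the annihilator of $\fra$. Fix positive roots for $\frg_0$, with half sum $\rho_0$, and let $E(\mu)$ be the irreducible $\frg_0$-module of highest weight $\mu$. Let $W$ be the Weyl group of $(\frg,\frt)$, and let $\rho$ be the half sum of some positive system. Denote by $\mathcal R$ the set of those $\nu\in W\rho\cap\frt_0^*$ which are dominant for $\frg_0$.

\begin{thm}\label{kostant}
As a $\frg_0$-module,
\[
H_D(\frd)\cong\bigoplus_{\nu\in\mathcal R}2^{\lceil\dim\fra/2\rceil}\,E(\nu-\rho_0).
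\]
\end{thm}

\begin{proof}
In view of Proposition \ref{hodge}, we have to find $\Ker\tilde v^2$. The argument is standard (compare \cite{K2} and \cite{MZ}), and we include it since we will need the highest weight vectors. By \cite[Theorem 2.16]{K2}, $\tilde v^2$ acts on a submodule $E(\mu)\subset S$ by the scalar $\|\rho\|^2-\|\mu+\rho_0\|^2$.

The zero weight space of $\frt_0$ in $\frd$ is $\fra$. List the other weights, with multiplicities, as $\pm\beta_1,\dots,\pm\beta_l$. Then $S$ is a direct sum of subspaces indexed by the choices of $l$ signs. Each subspace has dimension $2^{\lceil\dim\fra/2\rceil}$ and weight $\frac12\sum\pm\beta_i$.

For a weight $\mu$ of $S$, the form $\mu+\rho_0$ is therefore the orthogonal projection to $\frt_0^*$ of a sum $\frac12\sum_{\gamma>0}\pm\gamma$ over the positive roots of $\frg$. These sums are the weights of the irreducible $\frg$-module of highest weight $\rho$. Their norm is at most $\|\rho\|$, with equality only on $W\rho$. So if $E(\mu)\subset\Ker\tilde v^2$, then $\mu+\rho_0\in\mathcal R$.

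Conversely, let $\nu\in\mathcal R$. It is the half sum of the roots of $\frg$ which pair positively with it. Choose the signs so that $\langle\nu,\beta_i\rangle>0$ for all $i$. Then $\nu=\rho_0+\mu$, with $\mu=\frac12\sum\beta_i$. This is the only choice of signs which maximizes the pairing with $\nu$. Hence the weight space of $\mu$ in $S$ has dimension $2^{\lceil\dim\fra/2\rceil}$, and it consists of highest weight vectors. These lie in $\Ker\tilde v^2$.
\end{proof}

Suppose that the grading is the reduction modulo a large $m$ of the $\Z$-grading defined by a parabolic subalgebra with nilradical $\fru$. Then $\frd=\fru\ltimes\fru^*$, and we recover Kostant's formula for $H^\cdot(\fru)$, up to the usual modular twist. The following family is of a different kind.

\begin{cor}\label{loop}
Let $\frk$ be semisimple of rank $r$, graded by an inner automorphism $\sigma_0$ with $\sigma_0^l=1$. Let $W_\frk$ be its Weyl group and $\rho_\frk$ its half sum of positive roots. For $k\geq2$, let
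\[
\frd=\bigoplus_{j\geq1}\frk_jt^j\Big/\bigoplus_{j\geq kl}\frk_jt^j .
\]
Then $\frd$ is quadratic, and as a $\frk_0$-module
\[
H_D(\frd)\cong\bigoplus_w2^{\lceil(k-1)r/2\rceil}\,E(k\,w\rho_\frk-\rho_0).
\]
The sum is over the $w\in W_\frk$ for which $w\rho_\frk$ is dominant for $\frk_0$.
\end{cor}

\begin{proof}
Take $\frg=\frk^k$, $m=kl$ and $\sigma(x_1,\dots,x_k)=(\sigma_0x_k,x_1,\dots,x_{k-1})$. Projection to the last factor identifies $\frg_j$ with $\frk_j$, compatibly with the brackets. Let $\frh\subset\frk_0$ be a Cartan subalgebra. Then $\frt=\frh^k$, and $\frt_0$ is the diagonal. A form $(w_1\rho_\frk,\dots,w_k\rho_\frk)$ lies in $\frt_0^*$ exactly when all the $w_i$ are equal to the same $w$. In that case it restricts to $k\,w\rho_\frk$. Now apply Theorem \ref{kostant}.
\end{proof}

\begin{example}
Take $l=1$ and $k=3$. In Proposition \ref{twisted} we can take $I=\frk t^2$, and then $\frn$ is abelian. So $v$ is multiplication by the Cartan $3$-form on $\ext\frk^*$, up to a scalar. Its cohomology consists of $2^r$ copies of the irreducible module of highest weight $2\rho_\frk$.
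\end{example}

\section{The action of the center}

For $\frd=\frn\ltimes\frn^*$, the center of $\frd$ is the sum of the center of $\frn$ and the space of closed $1$-forms. The first summand acts on $H_D(\frd)=H^\cdot(\frn)$ by twice the contraction, and the second by cup product. So the Cairns--Jessup conjecture would follow if the map from the center of $\frd$ to $\operatorname{End}H_D(\frd)$ were always injective. We first give a case in which it is.

\begin{prop}
In the setting of Section 4, suppose that $\sigma$ is inner. Then every nonzero central element of $\frd$ acts nontrivially on $H_D(\frd)$.
\end{prop}

\begin{proof}
Here $\frt_0=\frt$, and $\frd$ is a sum of root spaces. The central elements which act by zero form a $\frt$-stable subspace. So it suffices to consider a central root vector $z$, for a root $\gamma$.

Choose a positive system in which $\gamma$ is simple, and use it to define $\rho$ and $\rho_0$. Since $\gamma$ is not a root of $\frg_0$, both $\rho$ and $s_\gamma\rho=\rho-\gamma$ belong to $\mathcal R$. By the proof of Theorem \ref{kostant}, the weight spaces of $S$ for $\rho-\rho_0$ and $\rho-\gamma-\rho_0$ are lines in $\Ker\tilde v$. The corresponding choices of signs differ only at $\gamma$. Hence Clifford multiplication by $z$ maps the second line onto the first.
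\end{proof}

Let $\frd$ be any nilpotent quadratic Lie algebra, and let $z$ be central and isotropic. Then $v+sz$ is a differential on $S[[s]]$. The filtration by powers of $s$ gives a Bockstein spectral sequence with differentials $d_1,d_2,\dots$. Here $d_1$ is the action of $z$ on $H_D(\frd)$, and $d_{j+1}$ acts on the cohomology of $d_j$. These are the analogues of the higher operations of \cite{CJ}.

\begin{lemma}
If $z\neq0$, then some $d_j$ is nonzero.
\end{lemma}

\begin{proof}
Take $y\in\frd$ with $B(y,z)=1$. By \eqref{anti},
\[
(v+sz)y+y(v+sz)=2s+2\alpha(y).
\]
The operator $\alpha(y)$ is nilpotent because $\ad y$ is. So the cohomology of $S[[s]]$ is killed by a power of $s$. If all the $d_j$ vanished, this cohomology would be free over $\C[[s]]$ of rank $\dim H_D(\frd)$. That rank is positive by Theorem \ref{nonvanishing}.
\end{proof}

We now show that the least such $j$ can be arbitrarily large. Let $\frk$ be simple, with Cartan subalgebra $\frh$, root lattice $Q$ and Coxeter number $h$. Grade $\frk$ by the heights of the roots modulo $h$. Then $\frk_0=\frh$. The algebra $\bigoplus_{j\geq1}\frk_jt^j$ is the positive part of the affine Lie algebra of $\frk$ in its principal grading, and it is generated in degree one \cite{Kac}. Let $\frd_k$ be its quotient by the elements of degree at least $kh$.

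\begin{thm}\label{trivial}
Let $k\geq2$. The nilpotent quadratic Lie algebra $\frd_k$ has nonzero Dirac cohomology, and its whole center acts on $H_D(\frd_k)$ by zero. The center is spanned by root vectors, and for each of these $d_j=0$ unless $k$ divides $j$.
\end{thm}

\begin{proof}
The center of a quadratic Lie algebra is the orthogonal complement of its derived algebra. Since $\frd_k$ is generated in degree one, its center is $\frk_{-1}t^{kh-1}$. This space is isotropic, as $kh>2$. It is spanned by the root vectors for the highest root and for the negatives of the simple roots.

By Corollary \ref{loop}, the weights of $\frh$ on $H_D(\frd_k)$ are the $k\,w\rho_\frk$ with $w\in W_\frk$. Any two of them differ by an element of $kQ$. Let $z$ be a central root vector, for a root $\gamma$. The operation $d_j$ acts on a subquotient of $H_D(\frd_k)$ and shifts weights by $j\gamma$. So it vanishes unless $j\gamma\in kQ$. Every root belongs to a basis of $Q$, so this forces $k$ to divide $j$. In particular $d_1=0$. Since the action of the center is linear in $z$, the whole center acts by zero.
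\end{proof}

\begin{example}
For $\frk=\mathfrak{sl}(2)$, the algebra $\frd_2$ is the free three-step nilpotent algebra on two generators, of dimension five. Proposition \ref{twisted}, applied to $\frd_2\oplus\C$, gives the three-dimensional Heisenberg algebra $\frn$ with a volume form $\eta$. The twisted cohomology is $H^1(\frn)\oplus H^2(\frn)$, and the center of $\frd_2$ acts by cup product with $H^1(\frn)$. Here Theorem \ref{trivial} can be checked by hand. The product of two classes of degree one is zero, and the product of $H^1(\frn)$ with $H^2(\frn)$ is spanned by the coboundary $(d+\eta)1$.
\end{example}

No $\frd_k$ with $k\geq2$ has the form $\frn\ltimes\frn^*$, since in that case a nonzero closed $1$-form acts nontrivially on the class of $1$. The conjecture of Cairns and Jessup thus remains open.

\begin{thebibliography}{GKRS}

\bibitem[AS]{AS} M.~Atiyah, G.~Segal,
\emph{Twisted K-theory and cohomology},
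Inspired by S.~S.~Chern, Nankai Tracts Math. \textbf{11}, World Scientific, 2006, 5--43.

\bibitem[B]{B} M.~Bordemann,
\emph{Nondegenerate invariant bilinear forms on nonassociative algebras},
Acta Math. Univ. Comenian. \textbf{66} (1997), 151--201.

\bibitem[CJ]{CJ} G.~Cairns, B.~Jessup,
\emph{Cohomology operations for Lie algebras},
Trans. Amer. Math. Soc. \textbf{356} (2004), 1569--1583.

\bibitem[CJN]{CJN} G.~Cairns, B.~Jessup, Y.~Nikolayevsky,
\emph{A class of nilpotent Lie algebras whose center acts nontrivially in cohomology},
arXiv:1904.08237.

\bibitem[D]{D} J.~Dixmier,
\emph{Cohomologie des alg\`ebres de Lie nilpotentes},
Acta Sci. Math. (Szeged) \textbf{16} (1955), 246--250.

\bibitem[FH]{FH} Y.~F\'elix, S.~Halperin,
\emph{Rational L.-S. category and its applications},
Trans. Amer. Math. Soc. \textbf{273} (1982), 1--37.

\bibitem[GKRS]{GKRS} B.~Gross, B.~Kostant, P.~Ramond, S.~Sternberg,
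\emph{The Weyl character formula, the half-spin representations, and equal rank subgroups},
Proc. Natl. Acad. Sci. USA \textbf{95} (1998), 8441--8442.

\bibitem[HPR]{HPR} J.-S.~Huang, P.~Pand\v zi\'c, D.~Renard,
\emph{Dirac operators and Lie algebra cohomology},
Represent. Theory \textbf{10} (2006), 299--313.

\bibitem[Kac]{Kac} V.~Kac,
\emph{Infinite dimensional Lie algebras},
third edition, Cambridge University Press, 1990.

\bibitem[K1]{K1} B.~Kostant,
\emph{Lie algebra cohomology and the generalized Borel-Weil theorem},
Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem[K2]{K2} B.~Kostant,
\emph{A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups},
Duke Math. J. \textbf{100} (1999), 447--501.

\bibitem[MZ]{MZ} S.~Mehdi, R.~Zierau,
\emph{The Dirac cohomology of a finite dimensional representation},
Proc. Amer. Math. Soc. \textbf{142} (2014), 1507--1512.

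\bibitem[N]{N} K.~Nomizu,
\emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups},
Ann. of Math. \textbf{59} (1954), 531--538.

\end{thebibliography}
\end{document}
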